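\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand*{\d}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hB}{\hat{\mathcal{B}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Integrability in non-Abelian differential coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
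\keywords{Differential coverings, symmetries, conservation laws,
zero-curvature representations, horizontal gauge cohomology}
\subjclass[2020]{37K06, 37K10, 37K35}

\begin{abstract}
Krasil'shchik proved that a finite-dimensional Abelian covering of a PDE with
infinitely many symmetries has infinitely many symmetries or conservation laws.
We remove the Abelian hypothesis. For scalar evolution equations of order at
least two and for nondegenerate evolution systems, the theorem holds for all
irreducible finite-dimensional coverings once potential conservation laws are
admitted. If the holonomy algebra of the covering is semisimple, a subalgebra of
symmetries of finite codimension always lifts. For arbitrary equations we prove
the original alternative for a large class of non-Abelian coverings, and a
weaker one for all coverings. The potentials cannot be avoided: the Burgers
equation has a one-dimensional covering with no symmetries and a single
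conservation law.
\end{abstract}
\maketitle

\section*{Introduction}

Differential coverings~\cite{KV} give a common description of potentials,
pseudopotentials, Lax pairs and Miura maps. In~\cite{Kr}, Krasil'shchik asked
whether integrability of an equation~$\E$ passes to the covering equation of a
finite-dimensional covering $\tau\colon\tE\to\E$. He showed that an infinite
family of conservation laws always does. For symmetries he proved that, if
$\tau$ is irreducible and \emph{Abelian}, then
\begin{equation}\label{eq:alt}
  \dim\sym\E=\infty\quad\Longrightarrow\quad
  \dim\sym\tE=\infty\ \text{ or }\ \dim\cl\tE=\infty,
\end{equation}
where $\sym$ and $\cl$ stand for symmetries and conservation laws.

Lax pairs and Miura maps are non-Abelian. For such coverings the obstruction to
lifting a given symmetry is a cohomology class~\cite{IKK}, and a symmetry that
does not lift deforms the covering~\cite{KV,Kr}. The relevant cohomology of a
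zero-curvature representation was studied by Marvan~\cite{Ma1,Ma2}, and a
construction of one nonlocal conservation law from a covering is given
in~\cite{Kr2}. As far as we know, it has remained open whether~\eqref{eq:alt},
or a substitute for it, holds in general. We work locally, in the analytic
category, and obtain the following answer for irreducible coverings.

For an arbitrary equation, \eqref{eq:alt} holds for principal and nilpotent
coverings, for linear $\mathfrak{sl}_2$ Lax pairs and, more generally, under an
algebraic condition on the fiber. For any covering of rank~$r$ it holds if the
conservation laws may use at most~$r$ further nonlocal variables
(Theorem~\ref{th:general}).

For a scalar evolution equation of order at least two and any covering, a single
Abelian potential suffices. For a nondegenerate evolution system, two suffice.
If the covering comes from an irreducible zero-curvature representation in a
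semisimple Lie algebra, no alternative is needed: the symmetries that lift have
finite codimension (Theorem~\ref{th:main}). Both statements follow from a
finiteness theorem for horizontal cohomology with coefficients
(Theorem~\ref{th:finite}).

Without such amendments~\eqref{eq:alt} is false, already for a rank one covering
of the Burgers equation. For the matrix Burgers equation, which is degenerate in
our sense, Abelian potentials do not restore it (Theorem~\ref{th:counter}).

Section~\ref{sec:basic} fixes the notation and proves two auxiliary facts.
Arbitrary equations are treated in Section~\ref{sec:general} and evolution
systems in Section~\ref{sec:evol}. Section~\ref{sec:counter} contains the
counterexamples.

\section{Basic notions}\label{sec:basic}

\subsection*{Equations}
All objects are real analytic. As in~\cite{Kr}, there are two independent
variables, here $x$ and~$t$. An \emph{equation} is an infinitely prolonged
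formally integrable system~$\E$. Each function on it depends on finitely many
coordinates. The total derivatives $D=D_x$ and $D_t$ act on forms as Lie
derivatives. The de~Rham differential splits as $\d_h+\d_v$, where
$\d_h=\d x\wedge D_x+\d t\wedge D_t$, and the forms $\d_vf$ span the module of
\emph{Cartan forms}.

The Lie algebra $\sym\E$ consists of the vector fields that annihilate $x,t$ and
commute with $D_x,D_t$. The space $\cl\E$ consists of the $\d_h$-closed forms
$\rho\,\d x+\sigma\,\d t$ modulo the $\d_h$-exact ones. An \emph{integral} is a
function with $\d_hf=0$. We call $\E$ \emph{differentially connected} if every
integral on every open subset is locally constant. The base of a covering is
always assumed to have this property.

Unless a domain is mentioned, functions, forms, symmetries and conservation laws
are germs at a chosen point. A statement holds \emph{at a generic point} if it
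holds at all points of an open dense set. These sets will depend only on the
equation and the coverings involved.

The letter $\Bbbk$ denotes $\R$ or $\mathbb{C}$. We put
$\cl_\Bbbk\E=\Bbbk\otimes\cl\E$ and write $\K(\E)$ for the field of fractions of
the ring of $\Bbbk$-valued functions on~$\E$.

\begin{proposition}\label{pr:H0}
Let $\B$ be a differentially connected equation and $C$ an $s\times s$ matrix of
horizontal one-forms with coefficients in $\K(\B)$. The solutions
$f\in\K(\B)^s$ of $\d_hf=Cf$ form a $\Bbbk$-space of dimension at most~$s$.
\end{proposition}

\begin{proof}
Suppose that some $\Bbbk$-independent solutions are dependent over $\K(\B)$.
Take a shortest relation $\sum c_if_i=0$ among them, with $c_1=1$. The relation
$\sum\d_h(c_i)f_i=0$ is shorter, so all $c_i$ are integrals. Hence they are
constants, a contradiction.
\end{proof}

\subsection*{Coverings}
A \emph{covering} $\tau\colon\tE\to\E$ of rank~$r<\infty$ is locally a system
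\begin{equation}\label{eq:cov}
  w_x=X,\qquad w_t=Y,\qquad w=(w^1,\dots,w^r),
\end{equation}
which is compatible on~$\E$. Here $X$ and $Y$ depend on~$w$ and on the point
of~$\E$. We keep the notation $D_x,D_t,\d_h$ on~$\tE$. The covering is
\emph{irreducible} if $\tE$ is differentially connected. It is \emph{Abelian} if
$X$ and $Y$ do not depend on~$w$ for a suitable choice of~$w$. In that case the
$w^a$ are called \emph{potentials}, and conservation laws of~$\tE$ are called
\emph{potential conservation laws} of~$\E$.

A symmetry of~$\E$ \emph{lifts} if it is the restriction of a symmetry of~$\tE$
to the functions on~$\E$. The symmetries that lift form a subalgebra
$\sym_\tau\E\subset\sym\E$.

\subsection*{Zero-curvature representations}
Let $\g$ be a finite-dimensional real Lie algebra and $G$ a local Lie group with
this algebra, written as a matrix group. A \emph{zero-curvature representation}
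(ZCR) on an equation~$\B$ is a $\g$-valued form $\alpha=A\,\d x+B\,\d t$ with
$\d_h\alpha+\alpha\wedge\alpha=0$. It is \emph{gauge equivalent} to the forms
$g_0^{-1}\alpha g_0+g_0^{-1}\d_hg_0$, where $g_0$ is a $G$-valued function.

The system
\[
  \d_hg=-\alpha g
\]
defines the \emph{principal covering} $\hB=\B\times G$. Each $\xi\in\g$, viewed
as a left-invariant field on~$G$, is a symmetry of~$\hB$. For a subalgebra
$\h\subset\g$, the local quotient $\B_\h=\B\times G/H$ is a covering of~$\B$ of
rank $\dim\g/\h$. We call $\alpha$ \emph{irreducible} if $\hB\to\B$ is
irreducible. Then all the coverings $\B_\h$ are irreducible, and $\g$ is called
the \emph{holonomy algebra}. The next statement is the usual reduction of a
connection to its holonomy.

\begin{proposition}\label{pr:red}
Near a generic point, every ZCR is gauge equivalent to an irreducible ZCR with
values in a subalgebra of~$\g$.
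\end{proposition}

\begin{proof}
Fix a nonempty open set. Consider the subalgebras into which $\alpha$ can be
gauged on some nonempty open subset of it, and replace $\g$ by one of least
dimension. We show that $\alpha$ is then irreducible.

Suppose not. On an open subset of~$\hB$ choose integrals $h=(h^1,\dots,h^s)$
that are independent along the fibers, with $s$ maximal. Since $\B$ is
differentially connected, $s\ge1$. By maximality, any other integral is a
function of $h$ and of the point of~$\B$. For fixed~$h$ it is an integral
on~$\B$, so it is a function of~$h$ alone.

This applies to the integrals $\xi(h^i)$. Thus $\g$ acts transitively on the
space of values of~$h$. The isotropy subalgebra $\g_0$ of a value~$c$ has
codimension~$s$ and spans the vertical tangent spaces of the level $\{h=c\}$.
Let $g=g_0$ be a local section of this level. The total derivatives are tangent
to the level, so $g_0^{-1}(\d_hg_0+\alpha g_0)$ takes values in~$\g_0$. This
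contradicts the choice of~$\g$.
\end{proof}

For a finite-dimensional $\g$-module $M$ over~$\Bbbk$, the operator
$\nabla=\d_h+\alpha$ is a differential on $M$-valued horizontal forms. We denote
its first cohomology by $H^1(\B;M)$. It is unchanged by gauge transformations,
and for $M=\g$ it is the horizontal gauge cohomology of~\cite{Ma1}. For a
submodule $M'\subset M$ the sequence
$H^1(\B;M')\to H^1(\B;M)\to H^1(\B;M/M')$ is exact. Hence
\begin{equation}\label{eq:factors}
  \dim H^1(\B;M)\le\sum_j\dim H^1(\B;M_j),
\end{equation}
where the $M_j$ are the composition factors of~$M$.

\section{The main result (arbitrary equations)}\label{sec:general}

\subsection*{Lifting conservation laws}
We first turn elements of $H^1(\B;M)$ into ordinary conservation laws of
coverings.

\begin{proposition}\label{pr:kernel}
For an irreducible covering $\tilde\B\to\B$ of rank~$r$, the kernel of the
pull-back $H^1(\B;M)\to H^1(\tilde\B;M)$ has dimension at most $r\dim M$.
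\end{proposition}

\begin{proof}
Consider the pairs $(\beta,f)$ with $\beta=\nabla f$, where $\beta$ is a cocycle
on~$\B$ and $f$ is an $M$-valued function on~$\tilde\B$. In the
notation~\eqref{eq:cov}, the derivatives $f_a=\partial f/\partial w^a$ satisfy
\[
  \nabla f_a+\sum_b\Big(\frac{\partial X^b}{\partial w^a}\,\d x
  +\frac{\partial Y^b}{\partial w^a}\,\d t\Big)f_b=0 .
\]
By Proposition~\ref{pr:H0}, $(f_1,\dots,f_r)$ lies in a space of dimension at
most $r\dim M$. If it vanishes, then $f$ is a function on~$\B$ and $[\beta]=0$.
\end{proof}

For $M=\R$ this recovers the fact, proved in~\cite{Kr}, that
$\dim\cl\E=\infty$ implies $\dim\cl\tE=\infty$.

\begin{proposition}\label{pr:laws}
Let $\alpha$ be an irreducible ZCR on~$\B$, and let $M$ be a simple $\g$-module
over~$\Bbbk$ with $\dim H^1(\B;M)=\infty$. Then:
\begin{enumerate}
\item $\dim\Hom_\g(M^*,\cl_\Bbbk\hB)=\infty$;
\item $\dim\cl\B_\h=\infty$ for every subalgebra~$\h$ that annihilates a nonzero
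element of~$M^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\hB$ one has $\d_h\circ g^{-1}=g^{-1}\circ\nabla$. So a cocycle~$\beta$ and a
covector $\lambda\in M^*$ give the conservation law
$\omega_\lambda=\langle\lambda,g^{-1}\beta\rangle$. Since
$\xi(g^{-1})=-\xi g^{-1}$, the Lie derivative of $\omega_\lambda$ along~$\xi$ is
$\omega_{\xi\lambda}$. We obtain a linear map
\[
  \iota\colon H^1(\B;M)\to\Hom_\g(M^*,\cl_\Bbbk\hB),\qquad
  \iota[\beta](\lambda)=[\omega_\lambda].
\]
Its kernel consists of the classes that become trivial on~$\hB$. It is
finite-dimensional by Proposition~\ref{pr:kernel}, which proves~(1).

Let $\h\lambda=0$ and $\lambda\ne0$. Then $\omega_\lambda$ descends to~$\B_\h$,
and we get a map $H^1(\B;M)\to\cl_\Bbbk\B_\h$. If $[\beta]$ is in its kernel,
then $\iota[\beta](\lambda)=0$. Since $M^*$ is simple, $\iota[\beta]=0$. So this
kernel is finite-dimensional too.
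\end{proof}

\subsection*{Lifting symmetries}
Differentiating the compatibility condition of~\eqref{eq:cov} with respect
to~$w$ shows that
\[
  \alpha_\tau=-\frac{\partial X}{\partial w}\,\d x
  -\frac{\partial Y}{\partial w}\,\d t
\]
is a $\mathfrak{gl}_r$-valued ZCR on~$\tE$, cf.~\cite{Kr2}. We need the
obstruction of~\cite{IKK} in two forms.

\begin{proposition}\label{pr:obstr}
\begin{enumerate}
\item The codimension of $\sym_\tau\E$ in $\sym\E$ is at most
$\dim H^1(\tE;\R^r)$, where the cohomology is that of~$\alpha_\tau$.
\item If $\tE=\E_\h$ for a $\g$-valued ZCR $\alpha$ on~$\E$, this codimension is
at most $\dim H^1(\E;\g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Extend $S\in\sym\E$ to~$\tE$ by $S(w)=0$. Applying $S$ to the compatibility
condition shows that $\beta_S=S(X)\,\d x+S(Y)\,\d t$ is a cocycle. The field
$S+\sum f^a\partial/\partial w^a$ is a symmetry exactly when $\nabla f=\beta_S$.
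Thus $\sym_\tau\E$ is the kernel of $S\mapsto[\beta_S]$.

(2) Applying $S$ to the zero-curvature condition shows that $S(\alpha)$ is a
$\g$-valued cocycle. If $S(\alpha)=\d_hq+[\alpha,q]$, the rule $S(g)=-qg$ extends
$S$ to a symmetry of the principal covering. This extension commutes with right
translations, so it descends to~$\E_\h$.
\end{proof}

\subsection*{The main result}

\begin{theorem}\label{th:general}
Let $\tau\colon\tE\to\E$ be an irreducible covering of rank~$r$. At a generic
point, either $\sym_\tau\E$ has finite codimension in $\sym\E$, or both of the
following hold.
\begin{enumerate}
\item The equation $\tE$ has an irreducible covering of rank at most~$r$ whose
space of conservation laws is infinite-dimensional.
\item Suppose that $\tE=\E_\h$ for an irreducible $\g$-valued ZCR, and that every
composition factor of the adjoint module~$\g$ has a nonzero $\h$-invariant
covector. Then $\dim\cl\tE=\infty$.
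\end{enumerate}
In particular, \eqref{eq:alt} holds for the coverings described in~\textup{(2)}.
\end{theorem}

\begin{proof}
Assume that the codimension is infinite. By Proposition~\ref{pr:red}, we may
gauge $\alpha_\tau$ to an irreducible ZCR with values in some
$\mathfrak{k}\subset\mathfrak{gl}_r$. By Proposition~\ref{pr:obstr}\,(1)
and~\eqref{eq:factors}, the $\mathfrak{k}$-module $\R^r$ has a composition
factor~$M$ with $\dim H^1(\tE;M)=\infty$. The annihilator in $\mathfrak{k}$ of a
nonzero $\lambda\in M^*$ has codimension at most $\dim M\le r$. Now
Proposition~\ref{pr:laws}\,(2) with $\B=\tE$ gives~(1).

In the situation of~(2), Proposition~\ref{pr:obstr}\,(2) and~\eqref{eq:factors}
give a composition factor $M$ of~$\g$ with $\dim H^1(\E;M)=\infty$. Apply
Proposition~\ref{pr:laws}\,(2) with $\B=\E$.
\end{proof}

\begin{example}
By Engel's theorem, the condition in~(2) holds whenever $\h$ acts on~$\g$ by
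nilpotent operators. This includes all principal coverings ($\h=0$) and all
coverings with nilpotent~$\g$. It also includes the linear system
$\d_h\psi=-\alpha\psi$, $\psi\in\R^2\setminus\{0\}$, of an irreducible
$\mathfrak{sl}_2$-valued ZCR. The case $\g=\R^r$, $\h=0$ is the Abelian
statement~\eqref{eq:alt} of~\cite{Kr}. The Riccati covering of an
$\mathfrak{sl}_2$-valued ZCR does not satisfy the condition. For evolution
systems it is covered by the next section.
\end{example}

\section{The main result (evolution systems)}\label{sec:evol}

\subsection*{Nondegenerate systems}
Let $\E$ be an evolution system
\[
  u_t=F(x,t,u,u_x,u_{xx},\dots),\qquad u=(u^1,\dots,u^m).
\]
Put $\theta=\d_vu$. Then $D_t\theta=\ell\theta$, where the matrix differential
operator~$\ell$ is the linearization of~$F$. We use formal pseudodifferential
operators $Q=\sum_{s\le k}q_sD^s$. The formal adjoint is written~$Q^*$, and
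$Q_t=\sum D_t(q_s)D^s$.

\begin{definition}
The system is \emph{nondegenerate over}~$\Bbbk$ if at a generic point there is
an invertible matrix~$T$ of pseudodifferential operators over $\K(\E)$ such that
\[
  T_t+T\Delta=\ell T,\qquad\Delta=\diag(\Delta_1,\dots,\Delta_m),
\]
where the leading terms $\lambda_iD^{n_i}$ of the $\Delta_i$ are pairwise
different and all $n_i\ge2$.
\end{definition}

\begin{example}
Every scalar equation of order at least two is nondegenerate over~$\R$, with
$T=1$. A system of order at least two is nondegenerate if the leading coefficient
of~$\ell$ has distinct nonzero $\Bbbk$-valued eigenvalues. This is the formal
diagonalization of~\cite{MSY}, see also~\cite{Se}: one diagonalizes the leading
coefficient and then removes the off-diagonal terms order by order with factors
$1+T_jD^{-j}$. The nonlinear Schr\"odinger and Landau--Lifshitz equations are of
this kind over~$\mathbb{C}$. The Boussinesq system $u_t=v_x$,
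$v_t=u_{xxx}+(u^2)_x$ reduces to this case after conjugation by $\diag(1,D)$.
\end{example}

\subsection*{Generating functions}
Let $\B\to\E$ be an irreducible covering, possibly of rank zero, and let
$\alpha$ be an irreducible $\g$-valued ZCR on~$\B$. Put $\K_0=\K(\B)$ and
$\K=\K(\hB)$. The algebra~$\g$ annihilates~$\K_0$.

The equation $\hB$ is overdetermined. Nevertheless, its Cartan forms behave like
those of an evolution system. The next statement is an equivariant version of the
infinitesimal Brunovsk\'y form from control theory~\cite{Fl,AMP}.

We shall twice use the following observation. If $D_t$ acts on a $\K[D]$-module,
obeying the Leibniz rule and commuting with~$D$, then it preserves the torsion
submodule. Indeed, torsion elements are those that lie in a finite-dimensional
$D$-stable subspace~$L$, and $L+D_tL$ is again such a subspace. The same is true
over~$\K_0$.

\begin{proposition}\label{pr:basis}
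Over a neighborhood of a generic point of~$\B$ there are $\g$-invariant Cartan
forms $\vartheta^1,\dots,\vartheta^m$ on~$\hB$ such that the forms
$D^j\vartheta^i$, $j\ge0$, are a basis of the module of Cartan forms.
\end{proposition}

\begin{proof}
In this proof we use real functions over a connected coordinate domain of~$\B$.
Let $w$ be the nonlocal variables of $\B\to\E$. Let $\Omega_0$ be the
$\K_0$-span of the components of $D^j\theta$, $\d_vw$ and $(\d_vg)g^{-1}$. These
forms are $\g$-invariant, and $\Omega=\K\otimes_{\K_0}\Omega_0$ is the space of
all Cartan forms with coefficients in~$\K$. The space $\Omega_0$ is stable under
$D$ and~$D_t$, since, for instance,
\[
  D\big((\d_vg)g^{-1}\big)=-\d_vA-[A,(\d_vg)g^{-1}].
\]

The $\theta^i$ generate a free $\K_0[D]$-submodule of rank~$m$ and of finite
codimension in~$\Omega_0$. The ring $\K_0[D]$ is left and right Euclidean.
Therefore $\Omega_0$ is the direct sum of a free module of rank~$m$ and of its
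torsion submodule~$\Theta_0$, which is finite-dimensional. The space
$\Theta=\K\Theta_0$ is stable under $D$ and~$D_t$. We claim that it is zero.

The differential $\d_v$ induces a $\K$-linear map
$\Theta\to\bigwedge^2_\K(\Omega/\Theta)$ that commutes with~$D$. Choose free
generators $\vartheta^i$ of $\Omega/\Theta$, and give
$D^j\vartheta^a\wedge D^k\vartheta^b$ the order $j+k$. The top-order part of a
two-form is a matrix of homogeneous polynomials in two variables, and $D$
multiplies it by the sum of these variables. Thus
\begin{equation}\label{eq:raise}
  \text{$D$ raises the order of each nonzero element of }
  \textstyle\bigwedge^2_\K(\Omega/\Theta).
\end{equation}
The image of $\Theta$ is finite-dimensional and $D$-stable, so it vanishes. Hence
$\d_v\Theta$ lies in the ideal generated by~$\Theta$. The same holds for
$\d_h\Theta$.

A basis of $\Theta$ involves finitely many coordinates, so the Frobenius theorem
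applies. On some open set $\Theta$ is spanned by exact forms~$\d h^i$. These are
Cartan forms, so the $h^i$ are integrals. Since $\alpha$ is irreducible,
$\Theta=0$.

Take for the $\vartheta^i$ free generators of~$\Omega_0$. Remove the zeros of the
finitely many denominators that occur in the $\vartheta^i$ and in the expressions
of $\theta$, $\d_vw$ and $(\d_vg)g^{-1}$ through them. On the remaining set the
$D^j\vartheta^i$ are a basis over the analytic functions.
\end{proof}

We return to germs, at a point where this basis exists. Write
$\theta=P\vartheta$ and $D_t\vartheta=\Lambda\vartheta$. Here $P$ and $\Lambda$
are $m\times m$ matrices over $\K_0[D]$. Since the $\theta^i$ are independent
over $\K_0[D]$, the matrix $P$ has a pseudodifferential inverse.

For $f\in\K$ define the row $\ell_f$ of differential operators by
$\d_vf=\ell_f\vartheta$. Then
\begin{equation}\label{eq:lin}
  \ell_{Df}=D\circ\ell_f,\qquad
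  \ell_{D_tf}=(\ell_f)_t+\ell_f\Lambda,\qquad
  \ell_{\xi f}=\xi(\ell_f),
\end{equation}
where $\xi\in\g$ acts on the coefficients. The \emph{generating function} of a
conservation law $\omega=\rho\,\d x+\sigma\,\d t$ of~$\hB$ is the column
$\chi=\ell_\rho^*(1)$.

\begin{proposition}\label{pr:gen}
The map $[\omega]\mapsto\chi$ is a $\g$-equivariant embedding of $\cl_\Bbbk\hB$
into the space of solutions of
\begin{equation}\label{eq:cosym}
  D_t\chi+\Lambda^*\chi=0.
\end{equation}
Moreover, if $f\in\K$ and $Df=0$, then $f$ depends on~$t$ only.
\end{proposition}

\begin{proof}
By~\eqref{eq:lin}, the map is well defined and equivariant, and
$D_t\rho=D\sigma$ gives $(\ell_\rho)_t+\ell_\rho\Lambda=D\circ\ell_\sigma$.
Applying the adjoint of this identity to~$1$ gives~\eqref{eq:cosym}.

Let $\chi=0$. Integration by parts gives $\d_v\rho=D\beta$ for an analytic Cartan
form~$\beta$. Then $D(\d_v\sigma-D_t\beta)=0$ and $D(\d_v\beta)=0$. By
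Proposition~\ref{pr:basis} and~\eqref{eq:raise}, $\d_v\sigma=D_t\beta$ and
$\d_v\beta=0$. So $\omega+\beta$ is closed. Writing it as $\d f$, we get
$\omega=\d_hf$.

Finally, $Df=0$ implies $\ell_f=0$. Hence $f=f(x,t)$ and $f_x=0$.
\end{proof}

\subsection*{Finiteness of cohomology}

\begin{theorem}\label{th:finite}
Let $\E$ be nondegenerate over~$\Bbbk$, let $\B\to\E$ be an irreducible covering,
and let $\alpha$ be an irreducible $\g$-valued ZCR on~$\B$. At a generic point,
\[
  \dim\Hom_\g(M,\cl_\Bbbk\hB)<\infty\qquad\text{and}\qquad
  \dim H^1(\B;M)<\infty
\]
for every simple $\g$-module $M$ over~$\Bbbk$ with $2\le\dim_\Bbbk M<\infty$.
\end{theorem}

The second inequality follows from the first one, applied to~$M^*$, by
Proposition~\ref{pr:laws}\,(1). To prove the first, let $\mathcal{V}$ be the sum
of all submodules of $\cl_\Bbbk\hB$ isomorphic to~$M$. We regard $\mathcal{V}$ as
a space of generating functions and show that it is finite-dimensional. There are
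four steps:
\begin{enumerate}
\item the coefficients of $\ell_\chi$ satisfy a triangular system of ordinary
differential equations in~$D$;
\item the order of $\ell_\chi$ is bounded on~$\mathcal{V}$;
\item on $\mathcal{V}$, each $\xi\chi$ is related to $\chi$ by linear ordinary
differential equations;
\item this is impossible if $\dim\mathcal{V}=\infty$.
\end{enumerate}
The first step is the standard computation with formal conservation
laws~\cite{MSY}.

Let $\Psi$ be the skew field of pseudodifferential operators over~$\K$. Note that
\begin{equation}\label{eq:alg}
  \text{an element of $\Psi$ that is algebraic over $\Bbbk$ lies in $\Bbbk$.}
\end{equation}
For $\Bbbk=\mathbb{C}$ this is clear. For $\Bbbk=\R$ we would otherwise find
$Q\in\Psi$ with $Q^2=-1$. Its leading coefficient would be a real function with
square~$-1$.

\begin{proof}[Proof of Theorem~\textup{\ref{th:finite}}]
\textbf{(1)} Write $\Lambda^*=\sum C_jD^j$ and apply $\d_v$ to~\eqref{eq:cosym}.
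This gives
\[
  (\ell_\chi)_t+\ell_\chi\Lambda+\Lambda^*\ell_\chi=-J,
  \qquad J\vartheta=\sum_j(\d_vC_j)D^j\chi .
\]
The matrix $U=P^{-1}T$ has coefficients in~$\K_0$. From $P_t+P\Lambda=\ell P$ we
get $U_t+U\Delta=\Lambda U$. Hence $\Xi=U^*\ell_\chi U$ satisfies
\[
  \Xi_t+\Xi\Delta+\Delta^*\Xi=Z,\qquad Z=-U^*JU .
\]
The order of $Z$ is at most some number~$\nu$ that does not depend on~$\chi$.
Each coefficient of~$Z$ is a fixed finite $\K$-linear combination of the
$D^j\chi_i$.

Fix $i,j$ and write $y=\Xi_{ij}=\sum y_sD^s$. Then
\begin{equation}\label{eq:entry}
  y_t+y\Delta_j+\Delta_i^*y=Z_{ij}.
\end{equation}
There is an integer $\varepsilon\ge1$ such that the left-hand side, evaluated on
a monomial $aD^k$, equals $R_k(a)D^{k+\varepsilon}$ plus lower terms, where
$R_k\in\K_0[D]$ is \emph{nonzero and of order at most one}. Indeed, if the
leading terms of $\Delta_j$ and $\Delta_i^*$ do not cancel, then
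$\varepsilon=\max(n_i,n_j)$ and $R_k$ is a nonzero function. If they cancel, then
$\varepsilon=n_j-1$ and $R_k=-n_j\lambda_jD+b_k$ with $b_k\in\K_0$. The term
$y_t$ does not contribute to~$R_k$, because $n_j\ge2$.

The coefficient of $D^{k+\varepsilon}$ in~\eqref{eq:entry} therefore reads
\begin{equation}\label{eq:tri}
  R_k(y_k)=\sum_{s>k}L_{ks}(y_s)+\sum_{l=1}^mL'_{kl}(\chi_l).
\end{equation}
The operators $L_{ks}\in\K[D,D_t]$ and $L'_{kl}\in\K[D]$ do not depend on~$\chi$,
and $L'_{kl}=0$ for $k\ge\nu$.

\textbf{(2)} We claim that $\Xi$ has order less than $\nu$ for all
$\chi\in\mathcal{V}$. Suppose not. Then there are a submodule
$M'\subset\mathcal{V}$ isomorphic to~$M$ and an entry $y=\Xi_{ij}$ whose maximal
order on~$M'$ is some $k\ge\nu$. The map $y_k\colon M'\to\K$ is nonzero, and it
is $\g$-equivariant by~\eqref{eq:lin}. So it is injective.

By~\eqref{eq:tri}, its image lies in $\ker R_k$. Hence $R_k$ has order one, and
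by Proposition~\ref{pr:gen} the ratio of two nonzero elements of the image is a
function of~$t$. Fix a nonzero $a$ in the image. Then $\xi(a)=c_\xi(t)a$ for
$\xi\in\g$. Since $\xi$ annihilates functions of~$t$, it acts on the whole image
as multiplication by~$c_\xi$. The image is finite-dimensional, so $c_\xi$ is
algebraic over~$\Bbbk$, and $c_\xi\in\Bbbk$ by~\eqref{eq:alg}. Thus $\g$ acts on
the simple module~$M$ by scalars. This contradicts $\dim M\ge2$.

\textbf{(3)} The space $\mathcal{H}=\Hom_\Bbbk(\mathcal{V},\K)$ is a left module
over $\K[D,D_t]$, which acts on the values. Let $v_l\in\mathcal{H}$ be the map
$\chi\mapsto\chi_l$, and put
\[
  N=\sum_{l=1}^m\K[D]v_l,\qquad
  N'=\{\,h\in\mathcal{H}\mid Qh\in N\text{ for some nonzero }Q\in\K[D]\,\}.
\]
By~\eqref{eq:cosym}, $N$ is stable under~$D_t$. Since $N'/N$ is the torsion
submodule of $\mathcal{H}/N$, the space $N'$ is a $\K[D,D_t]$-submodule as well.

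Each coefficient $y_k$ of an entry of~$\Xi$ depends linearly on~$\chi$, so it is
an element of~$\mathcal{H}$. By step~(2), $y_k=0$ for $k\ge\nu$. If $y_s\in N'$
for all $s>k$, then $R_ky_k\in N'$ by~\eqref{eq:tri}, and hence $y_k\in N'$. By
descending induction, all coefficients of~$\Xi$ lie in~$N'$. Consequently the
operator $\ell_\chi=(U^*)^{-1}\Xi U^{-1}$ has bounded order on~$\mathcal{V}$, and
all its coefficients lie in~$N'$.

Let $\mathcal{A}\subset\End_\Bbbk\mathcal{V}$ be the unital associative algebra
generated by~$\g$. As $\mathcal{V}$ is a direct sum of copies of~$M$, which we
may assume nonzero, $\mathcal{A}$ is isomorphic to the algebra generated by~$\g$
in $\End_\Bbbk M$. So it is finite-dimensional and simple. It acts on
$\mathcal{H}$ from the right by $h\mapsto h\circ a$, and this action commutes
with that of $\K[D,D_t]$.

For $\xi\in\g$ we have
\[
  (v_l\circ\xi)(\chi)=\xi(\chi_l)=\ell_{\chi_l}\big(\vartheta(\xi)\big).
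\]
The right-hand side is a fixed finite $\K$-linear combination of the coefficients
of~$\ell_\chi$. Thus $v_l\circ\xi\in N'$. It follows that $N\circ\xi\subset N'$,
and then that $N'\circ\xi\subset N'$. So $\mathcal{A}$ acts on~$N'$.

\textbf{(4)} Suppose that $\dim\mathcal{V}=\infty$. Then $N$ is not a torsion
module. For otherwise it would have a finite $\K$-basis $h_1,\dots,h_s$, and
$\chi\mapsto(h_1(\chi),\dots,h_s(\chi))$ would embed $\mathcal{V}$ into the
solution space of a system as in Proposition~\ref{pr:H0}.

The skew field $\Psi$ contains the skew field of fractions of $\K[D]$. Hence
\[
  \hat N=\Psi\otimes_{\K[D]}N'=\Psi\otimes_{\K[D]}N
\]
is nonzero. The operator $D_t$ acts on~$\hat N$ by
$D_t(Q\otimes h)=Q_t\otimes h+Q\otimes D_th$. The algebra $\mathcal{A}$ acts
on~$\hat N$ by endomorphisms that commute with $\Psi$ and~$D_t$.

The components of the column $e=U^*(v_1,\dots,v_m)^\top$ span $\hat N$
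over~$\Psi$. By~\eqref{eq:cosym}, they satisfy $D_te_i=-\Delta_i^*e_i$. So each
nonzero $\Psi e_i$ is a simple module over $\Psi$ and~$D_t$. An isomorphism
$e_i\mapsto Qe_j$ between two of them would require
\[
  Q_t=Q\Delta_j^*-\Delta_i^*Q,\qquad Q\ne0 .
\]
For $i\ne j$ this is impossible, because the leading terms on the right do not
cancel. Thus $\hat N$ is a direct sum of pairwise non-isomorphic simple modules,
and $\mathcal{A}$ preserves each of them.

Take $e_i\ne0$ and write $e_i\circ a=Q_ae_i$. Then $a\mapsto Q_a$ is a unital
homomorphism $\mathcal{A}\to\Psi$. Its image is~$\Bbbk$ by~\eqref{eq:alg}, and it
is injective because $\mathcal{A}$ is simple. So $\mathcal{A}=\Bbbk$, which again
contradicts $\dim M\ge2$.
\end{proof}

\subsection*{The main result}

\begin{theorem}\label{th:main}
Let $\E$ be an evolution system that is nondegenerate over~$\Bbbk$, and let
$\tau\colon\tE\to\E$ be an irreducible covering of any finite rank. The following
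holds at a generic point.
\begin{enumerate}
\item Either $\sym_\tau\E$ has finite codimension in $\sym\E$, or
$\dim\cl\tE=\infty$, or $\tE$ has an irreducible Abelian covering of rank at most
$\dim_\R\Bbbk$ whose space of conservation laws is infinite-dimensional.
\item Let $\tE=\E_\h$ for an irreducible $\g$-valued ZCR and an arbitrary
subalgebra~$\h$. If $\g$ is semisimple, or more generally if $\Bbbk\otimes\g$ has
no one-dimensional composition factors, then $\sym_\tau\E$ has finite codimension
in $\sym\E$.
\end{enumerate}
In particular, if $\E$ has infinitely many symmetries, then $\tE$ has infinitely
many symmetries, conservation laws or potential conservation laws. In
case~\textup{(2)} it has infinitely many symmetries.
\end{theorem}

\begin{proof}
(1) Let the codimension be infinite. As in the proof of
Theorem~\ref{th:general}, we find an irreducible $\mathfrak{k}$-valued
ZCR~$\alpha$ on~$\tE$ and a composition factor $M$ of~$\Bbbk^r$ with
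$\dim H^1(\tE;M)=\infty$. By Theorem~\ref{th:finite} with $\B=\tE$, the module
$M$ is one-dimensional. So $\mathfrak{k}$ acts on it by a character
$\mu\colon\mathfrak{k}\to\Bbbk$.

By Proposition~\ref{pr:laws}\,(2), the irreducible covering $\tE_{\ker\mu}$ has
infinitely many conservation laws. It is given by $\d_hw'=-\mu(\alpha)$ with
$w'\in\mu(\mathfrak{k})\subset\Bbbk$. Hence it is Abelian of rank at most
$\dim_\R\Bbbk$. For $\mu=0$ it is $\tE$ itself.

(2) By Theorem~\ref{th:finite} with $\B=\E$ and by~\eqref{eq:factors}, the space
$H^1(\E;\g)$ is finite-dimensional. Apply Proposition~\ref{pr:obstr}\,(2).
\end{proof}

\begin{remark}
The proof of~(2) shows that the symmetries $S$ in a subspace of finite
codimension satisfy $S(A)=D_xq+[A,q]$ for a local function~$q$. In other words,
their flows have zero-curvature representations with the same spectral problem
as~$\E$. No recursion operator, spectral parameter or commutativity of the
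symmetries is assumed.
\end{remark}

\section{Counterexamples}\label{sec:counter}

We now show that the third alternative in Theorem~\ref{th:main}\,(1) and the
nondegeneracy assumption are both needed. The construction combines the
Cole--Hopf substitution with a potential of the heat equation. Such potentials
are known to be Darboux transformations~\cite{PKI}, and the potential
conservation laws of the Burgers equation are described in~\cite{IP}. The point
here is to choose a potential that destroys the higher symmetries.

\subsection*{The covering}
Put
\[
  \phi=\sum_{k\ge0}\exp(kx-k^2t-k^3),\qquad
  \psi=\frac{\phi_x}{\phi},\qquad V=2\psi_x .
\]
The function $\phi$ is entire, is positive on~$\R^2$, and satisfies
$\phi_t+\phi_{xx}=0$.

Let $\E$ be the Burgers equation for an $n\times n$ matrix~$u$, $n\ge1$:
\begin{equation}\label{eq:burgers}
  u_t=u_{xx}+2u_xu .
\end{equation}
It is obtained from $v_t=v_{xx}$ by the substitution $u=v_xv^{-1}$. The
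symmetries of the heat equation with generating functions $D^kv$, $k\ge1$,
commute with right multiplication by constant matrices. They descend to
symmetries of~\eqref{eq:burgers} with leading terms~$D^ku$. So
$\dim\sym\E=\infty$.

Define $W$ by $W_x=\phi v$, $W_t=\phi v_x-\phi_xv$, and put $w=Wv^{-1}$. We get a
covering $\tau\colon\tE\to\E$ of rank~$n^2$,
\begin{equation}\label{eq:counter}
  w_x=\phi-wu,\qquad w_t=\phi u-\phi_x-w(u_x+u^2),
\end{equation}
where scalars stand for scalar matrices. We consider it on the set $\det w\ne0$.

The matrix $z=W/\phi$ satisfies
\begin{equation}\label{eq:z}
  z_t=z_{xx}+Vz,
\end{equation}
and $p=z_xz^{-1}$ equals $\phi w^{-1}-\psi$. Conversely, $w=\phi(p+\psi)^{-1}$
and $u=w^{-1}(\phi-w_x)$. Thus $\tE$ is the evolution system
\[
  p_t=p_{xx}+2p_xp+V_x ,
\]
and in particular $\tau$ is irreducible. Equation~\eqref{eq:z} with $\det z\ne0$
will be denoted by~$\mathcal{Z}$. It is the principal covering of~$\tE$ for the
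irreducible $\mathfrak{gl}_n$-valued ZCR
\[
  \alpha=-p\,\d x-(p_x+p^2+V)\,\d t .
\]

\begin{proposition}\label{pr:op}
Let $R=\sum_{j\ge0}r_j(x,t)D^j$ be a scalar differential operator with
$R_t=[D^2+V,R]$. Then $R$ is a constant.
\end{proposition}

\begin{proof}
First, no nonzero differential operator in~$D$ whose coefficients are polynomial
in~$x$ annihilates~$\phi$. Indeed, fix $t$ and let $\sum_ix^iQ_i(D)\phi=0$, where
the $Q_i$ are polynomials. This identity extends to complex~$x$. The functions
$Q_i(D)\phi$ have the period $2\pi\sqrt{-1}$, so each of them vanishes. Hence
$Q_i(k)=0$ for all integers $k\ge0$, and $Q_i=0$.

Since $\psi_t+\psi_{xx}+2\psi\psi_x=0$, the operator
$\Gamma=D+\psi=\phi^{-1}D\circ\phi$ satisfies
$\Gamma_t+\Gamma(D^2+V)=D^2\Gamma$. So $R'=\Gamma R\Gamma^{-1}=\sum a_jD^j$
satisfies $R'_t=[D^2,R']$, that is,
\[
  2(a_{j-1})_x=(a_j)_t-(a_j)_{xx}.
\]
By descending induction, all $a_j$ are polynomial in~$x$.

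Division with remainder gives $\Gamma R=Q\Gamma+b\phi$, where $Q$ is a
differential operator and $b$ is a function. Thus $R'=Q+bD^{-1}\circ\phi$, so
$a_{-1}=b\phi$ and $a_{-2}=-b\phi_x$. Then $a_{-1}\phi_x+a_{-2}\phi=0$, and the
first paragraph gives $b=0$. Hence $R'$ is a differential operator.

Now $\Gamma^*R'^*=R^*\Gamma^*$, and the kernel of $\Gamma^*$ consists of the
functions $c(t)\phi$. Therefore $R'^*\phi=c(t)\phi$. By the first paragraph,
$R'^*=c(t)$. So $R=c(t)$, and $R_t=0$.
\end{proof}

\subsection*{Symmetries and conservation laws}

\begin{theorem}\label{th:counter}
At every point with $\det w\ne0$, the covering~\eqref{eq:counter} of the
equation~\eqref{eq:burgers} has the following properties.
\begin{enumerate}
\item $\dim\cl\tE=1$.
\item $\dim\sym\tE\le n^4$, and $\sym\tE=0$ for $n=1$.
\item For $n\ge2$, the only irreducible Abelian covering of~$\tE$ of positive
rank has no nontrivial conservation laws.
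\end{enumerate}
\end{theorem}

\begin{proof}
We start with the conservation laws of~$\mathcal{Z}$. The proof of
Proposition~\ref{pr:gen} applies at every point with the basis $\d_vz$. It shows
that they are determined by their generating functions, which are matrices
satisfying $D_t\chi+D^2\chi+V\chi=0$. Suppose that $z_k=D^kz$, $k\ge0$, is the
highest derivative on which $\chi$ depends. Differentiating the equation with
respect to $z_{k+2}$ gives $2\,\partial\chi/\partial z_k=0$. So $\chi=\chi(x,t)$,
and the density is equivalent to $\tr(\chi^\top z)$.

An element $\xi\in\mathfrak{gl}_n$ acts by $\chi\mapsto\chi\xi^\top$.
Consequently, a conservation law of~$\mathcal{Z}$ is trivial if it is invariant
under the scaling of~$z$. For $n\ge2$ it is also trivial if it is invariant
under~$\mathfrak{sl}_n$.

(1) and (3). Let $\h=\mathfrak{gl}_n$, or let $n\ge2$ and $\h=\mathfrak{sl}_n$.
The pull-back to~$\mathcal{Z}$ of a conservation law of~$\tE_\h$ is
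$\h$-invariant, so it equals some~$\d_hf$. For $\xi\in\h$ the function $\xi(f)$
is an integral and hence a constant. It follows that $\xi(f)=0$ for
$\xi\in[\h,\h]$.

For $\h=\mathfrak{gl}_n$ we have $\tE_\h=\tE$, and $f-c\ln|\det z|$ is a function
on~$\tE$ for a suitable constant~$c$. So $\cl\tE$ is spanned by
$\d_h\ln|\det z|=-\tr\alpha$. This law is nontrivial, because $\mathcal{Z}$ has
no nonconstant integrals. Thus (1) holds, and the only irreducible Abelian
covering of positive rank is the one with the potential $\ln|\det z|$. This
covering is $\tE_{\mathfrak{sl}_n}$. For $\h=\mathfrak{sl}_n$, $n\ge2$, the
function $f$ itself descends to~$\tE_\h$, which proves~(3).

(2) Let $S\in\sym\tE$. The entries of $z^{-1}S(\alpha)z$ are scaling-invariant
conservation laws of~$\mathcal{Z}$. So $z^{-1}S(\alpha)z=\d_hq$ for some
matrix~$q$. The rule $S(z)=\Phi$ with $\Phi=-zq$ then extends $S$ to a symmetry
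of~$\mathcal{Z}$.

Linearize the equation $D_t\Phi=D^2\Phi+V\Phi$. Each entry $R=\sum r_jD^j$ of the
linearization of~$\Phi$ satisfies $R_t=[D^2+V,R]$. The coefficient of $D^{j+1}$
in this identity expresses $2Dr_j$ through the $r_s$ with $s>j$, the
function~$V$, and their total derivatives. If these $r_s$ depend on $x,t$ only,
then $D(\d_vr_j)=0$, so $r_j$ depends on $x,t$ only. By induction this holds for
all~$j$, and $R$ is constant by Proposition~\ref{pr:op}.

Thus $\Phi=C(z)+h(x,t)$, where $C$ is a constant linear operator on matrices, and
\[
  S(p)=\big(C(z_x)-p\,C(z)\big)z^{-1}+(h_x-ph)z^{-1}.
\]
The left-hand side and the first summand are invariant under the scaling of~$z$.
So $h_x-ph=0$ identically in~$p$, and $h=0$. Therefore $S$ is determined by~$C$,
which gives $\dim\sym\tE\le n^4$. For $n=1$ the first summand vanishes, and
$S=0$.
\end{proof}

\begin{remark}
For $n=1$, Theorem~\ref{th:counter} disproves~\eqref{eq:alt} for a rank one
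covering of a scalar second-order equation. Only the third alternative of
Theorem~\ref{th:main}\,(1) holds there. For $n\ge2$ the leading coefficient of
the system is the identity matrix, and all three alternatives fail. So the
additional covering in Theorem~\ref{th:general}\,(1) cannot in general be chosen
Abelian.
\end{remark}

\begin{remark}
A finite-dimensional transitive Lie algebra of vector fields on the line is
locally the algebra of translations, the affine algebra or~$\mathfrak{sl}_2$. For
rank one coverings of nondegenerate evolution systems with these holonomy
algebras, \eqref{eq:alt} always holds in the first and third cases, and it can
fail in the second. We do not know whether~\eqref{eq:alt} holds for all coverings
with semisimple holonomy over arbitrary equations, for instance hyperbolic ones.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMP} E.~Aranda-Bricaire, C.H.~Moog, J.-B.~Pomet, \emph{Infinitesimal
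Brunovsk\'y form for nonlinear systems with applications to dynamic
linearization}, Banach Center Publ. \textbf{32} (1995), 19--33.

\bibitem{Fl} M.~Fliess, \emph{Some remarks on the Brunovsky canonical form},
Kybernetika \textbf{29} (1993), 417--422.

\bibitem{IKK} S.~Igonin, P.H.M.~Kersten, I.~Krasil'shchik, \emph{On symmetries
and cohomological invariants of equations possessing flat representations},
Differential Geom. Appl. \textbf{19} (2003), 319--342; arXiv:math/0301344.

\bibitem{IP} N.M.~Ivanova, R.O.~Popovych, \emph{Equivalence of conservation laws
and equivalence of potential systems}, arXiv:math-ph/0611032.

\bibitem{Kr} I.S.~Krasil'shchik, \emph{Integrability in differential coverings},
J. Geom. Phys. \textbf{87} (2015), 296--304; arXiv:1310.1189.

\bibitem{Kr2} I.S.~Krasil'shchik, \emph{Nonlocal conservation laws of PDEs
possessing differential coverings}, arXiv:2009.09489.

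\bibitem{KV} I.S.~Krasil'shchik, A.M.~Vinogradov, \emph{Nonlocal trends in the
geometry of differential equations: symmetries, conservation laws, and B\"acklund
transformations}, Acta Appl. Math. \textbf{15} (1989), 161--209.

\bibitem{Ma1} M.~Marvan, \emph{On the horizontal gauge cohomology and
nonremovability of the spectral parameter}, Acta Appl. Math. \textbf{72} (2002),
51--65.

\bibitem{Ma2} M.~Marvan, \emph{On the spectral parameter problem},
arXiv:0804.2031.

\bibitem{MSY} A.V.~Mikhailov, A.B.~Shabat, R.I.~Yamilov, \emph{The symmetry
approach to the classification of non-linear equations. Complete lists of
integrable systems}, Russian Math. Surveys \textbf{42} (1987), no.~4, 1--63.

\bibitem{PKI} R.O.~Popovych, M.~Kunzinger, N.M.~Ivanova, \emph{Conservation laws
and potential symmetries of linear parabolic equations}, arXiv:0706.0443.

\bibitem{Se} A.~Sergyeyev, \emph{Time dependence and (non)commutativity of
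symmetries of evolution equations}, arXiv:nlin/0012016.

\end{thebibliography}

\end{document}
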